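\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\tP}{\widetilde{\mathbb{P}}_{N,W_0}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square}}

\title{A short proof of the large deviation principle\\ for block models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Borgs, Chayes,
Gaudio, Petti and Sen for dense block models, with edge probabilities $0$ and
$1$ allowed. One application of Hoeffding's inequality drives both bounds.
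Applied to a tilted model, it gives the lower bound. Applied to a sparse random
subgraph of a fixed graph, it sorts the graphs on $N$ vertices into $e^{o(N^2)}$
classes of vanishing cut diameter. Jensen's inequality then controls the
probability of each class through the relative entropy of its mean, and the
upper bound follows.
\end{abstract}

\noindent\textbf{Keywords:} large deviations, block model, graphon, cut norm,
sparsification.

\section{Introduction}

Large deviation theory for dense random graphs begins with a simple question:
\emph{how unlikely is it that a random graph resembles a prescribed graphon?}

Chatterjee and Varadhan \cite{CV} answered it for the Erd\H{o}s--R\'enyi graph
by proving a large deviation principle (LDP) in the cut metric. Borgs, Chayes,
Gaudio, Petti and Sen \cite{BCGPS} proved the corresponding theorem for block
models, where they faced two further obstacles. The law of the graph changes
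when its vertices are permuted, and the relative entropy can be infinite when
some blocks are forced to be empty or complete.

We give an elementary proof of their theorem, in its full generality. Its main
points are the following.
\begin{enumerate}
\item The concentration estimate behind the lower bound also shows that every
graph is determined, up to a small error in the cut norm, by a graph with
$o(N^2)$ edges (Lemma~\ref{lem:classes}).
\item The probability of any set of graphs is at most $e^{-D}$, where $D$ is the
relative entropy of the mean of the set (Lemma~\ref{lem:mean}). This step and
the previous one work with labeled graphs and arbitrary edge probabilities, so
the first obstacle never arises.
\item The second obstacle comes down to showing that the graphons compatible
with the forced blocks form a closed set. A single weak limit in $L^2[0,1]$ does
this (Lemma~\ref{lem:closed}).
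\end{enumerate}
The theorem is not new, and the individual tools are classical. Our contribution
is the short argument that they combine to give. Section~\ref{sec:history}
records their sources and compares the argument with earlier proofs.

\subsection{Background from graph limit theory}

Let $\W$ be the set of \emph{graphons}, that is, of symmetric measurable
functions $[0,1]^2\to[0,1]$. For a measure-preserving map
$\phi:[0,1]\to[0,1]$, put $f^\phi(x,y)=f(\phi(x),\phi(y))$. Define
\[
d_\square(f,g)=\sup_{S,T\subseteq[0,1]}\Big|\int_{S\times T}(f-g)\Big|,
\qquad
\delta_\square(f,g)=\inf_{\phi}d_\square(f^\phi,g),
\]
where $S,T$ are measurable and $\phi$ runs over measure-preserving bijections.
We write $f\sim g$ when $\delta_\square(f,g)=0$. The class of $f$ is $\tilde f$,
and $\tW$ is the metric space of classes. Let
$B(\tilde f,\eta)=\{g\in\W:\delta_\square(f,g)\le\eta\}$.

We quote two standard facts about graphons, and no others.
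\begin{itemize}
\item[(F1)] The space $(\tW,\delta_\square)$ is compact \cite[Theorem~5.1]{LS}.
\item[(F2)] If $\psi:[0,1]\to[0,1]$ is measure preserving, invertible or not,
then $f^\psi\sim f$ for every $f\in\W$ \cite[Theorem~8.13]{Lov}.
\end{itemize}

\subsection{The large deviation principle for block models}

Fix $k\ge1$ and a symmetric matrix $(p_{ab})\in[0,1]^{k\times k}$. Split $[0,1]$
into consecutive intervals $K_1,\dots,K_k$ of length $1/k$, and let $W_0$ be the
graphon equal to $p_{ab}$ on $K_a\times K_b$. Any block graphon with rational
block lengths has this form for some $k$.

Throughout, $N=kn$ and $n\to\infty$. Split $[0,1]^2$ into the $N^2$ \emph{cells}
$C_{ij}$ of side $1/N$, indexed by $i,j\in[N]$. A graph $G$ on $[N]$ is
represented by the graphon $f^G$ that equals $1$ on $C_{ij}$ when $ij$ is an
edge, and $0$ on the remaining cells.

\begin{definition}[Block model]
Let $G$ be the random graph on $[N]$ in which the pairs $\{i,j\}$, $i\ne j$, are
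edges independently, with probabilities
$w_{ij}=p_{\lceil i/n\rceil,\lceil j/n\rceil}$. We write $\tP$ for the law of
$\tilde f^G$ on $\tW$.
\end{definition}

Note that $W_0$ takes the constant value $w_{ij}$ on $C_{ij}$. For
$p,u\in[0,1]$ and $f\in\W$, set
\[
h_p(u)=u\log\frac up+(1-u)\log\frac{1-u}{1-p},
\qquad
I_{W_0}(f)=\frac12\int_{[0,1]^2}h_{W_0(x,y)}(f(x,y))\,dx\,dy .
\]
Here $0\log(0/c)=0$ for $c\ge0$, and $c\log(c/0)=\infty$ for $c>0$. Each $h_p$
is convex and nonnegative. Let $\W_\Omega$ consist of the graphons that equal
$p_{ab}$ almost everywhere on each block $K_a\times K_b$ with
$p_{ab}\in\{0,1\}$, and let $\tW_\Omega=\{\tilde g:g\in\W_\Omega\}$. Outside
$\W_\Omega$ we have $I_{W_0}=\infty$.

\begin{definition}[Rate function]
For $\tilde f\in\tW_\Omega$, let
\begin{equation}\label{eq:J}
J_{W_0}(\tilde f)=\sup_{\eta>0}\ \inf_{g\in B(\tilde f,\eta)}I_{W_0}(g).
\end{equation}
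For $\tilde f\notin\tW_\Omega$, let $J_{W_0}(\tilde f)=\infty$.
\end{definition}

\begin{theorem}[Borgs, Chayes, Gaudio, Petti and Sen \cite{BCGPS}]\label{thm:ldp}
The function $J_{W_0}$ is lower semicontinuous, and the laws $\tP$ satisfy an
LDP on $(\tW,\delta_\square)$ with speed $N^2$ and rate function $J_{W_0}$. That
is, with $\inf\emptyset=\infty$,
\begin{enumerate}
\item $\displaystyle\liminf_{n\to\infty}N^{-2}\log\tP(\tilde U)
\ge-\inf_{\tilde U}J_{W_0}$ whenever $\tilde U\subseteq\tW$ is open;
\item $\displaystyle\limsup_{n\to\infty}N^{-2}\log\tP(\tilde F)
\le-\inf_{\tilde F}J_{W_0}$ whenever $\tilde F\subseteq\tW$ is closed.
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs and related work}\label{sec:history}

The proof in \cite{BCGPS} builds on \cite{CV} and on Dhara and Sen \cite{DS}. It
combines an upper bound in the weak topology, a net of block graphons, a second
net of rearrangements, and a coupling that compares rearranged samples. It
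proves that $\tW_\Omega$ is closed by adapting the regularity and martingale
proof of (F1). Markering \cite{Mar} treats base graphons for which $\log W_0$
and $\log(1-W_0)$ are integrable, which rules out forced blocks. Greb\'ik and
Pikhurko \cite{GP} simplify the rate function and allow irrational block
lengths, taking Theorem~\ref{thm:ldp} as an input.

The shortest earlier route that we know is due to Dupuis and Medvedev \cite{DM}.
They allow a general base graphon, and work with directed graphs while
indicating the changes for undirected ones. Their proof passes to the Laplace
principle and to a variational formula over all laws on graphs. It decomposes
such a law by the chain rule, proves a law of large numbers for the resulting
dependent edges, and takes weak limits of random graphons. Lower semicontinuity
of the rate function is proved separately. Our proof needs none of this general
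theory. It applies concentration only to independent variables, and takes limits
only of deterministic graphons. Like the earlier proofs, it uses (F1). This is
the one place where a regularity lemma stands in the background.

Our ingredients have the following sources. Lemma~\ref{lem:conc} and the tilting
in the lower bound follow \cite{CV}. Covering an event by a few convex sets is
the strategy of Cook and Dembo \cite{CD} and of Cook, Dembo and Pham \cite{CDP},
which is the work closest to our upper bound. They construct their covers from
spectral and tensor decompositions, and bound each piece by the minimax theorem.
Lemma~\ref{lem:mean} is a form of Csisz\'ar's inequality \cite{Cs}; see
\cite{HJS} for a related entropy count of the graphs in a cut ball. The sampling
in Lemma~\ref{lem:classes} is cut sparsification in the manner of Karger
\cite{Kar}, used to bound a covering number as in Maurey's empirical method
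\cite{Pis}. A partition of the same kind also follows from the Frieze--Kannan
decomposition \cite{FK}, but sampling lets us reuse Lemma~\ref{lem:conc}. The
limits in Lemma~\ref{lem:closed} are fractional partitions, as in \cite{BCLSV}.

\medskip
\noindent\textbf{Outline:} Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:ldp}. The Appendix, which that proof does not use, recovers the
simpler formula for the rate function found in \cite{GP}.

\section{Proof of the large deviation principle}\label{sec:proof}

From now on we write $I=I_{W_0}$ and $J=J_{W_0}$.

\subsection{Preliminaries}

Let $E$ be the set of two-element subsets of $[N]$, so that graphs on $[N]$ are
the points of $\{0,1\}^E$. We view $z\in\mathbb R^E$ as a symmetric matrix with
zero diagonal. Let $f^z$ be the function equal to $z_{ij}$ on $C_{ij}$, and
define the norm
\[
\cut z=\frac1{N^2}\max_{S,T\subseteq[N]}\Big|\sum_{i\in S,\,j\in T}z_{ij}\Big|.
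\]
The integral of $f^z$ over $S\times T\subseteq[0,1]^2$ is bilinear in the
fractions of the $N$ grid intervals covered by $S$ and by $T$. Its extreme
values therefore occur at unions of grid intervals, and so
$d_\square(f^q,f^{q'})=\cut{q-q'}$ for $q,q'\in[0,1]^E$.

For $q\in[0,1]^E$, let $\pr_q$ be the law of a random graph $X\in\{0,1\}^E$ with
independent coordinates of means $q_e$. The block model is $\pr_w$. By
independence, the relative entropy of $\pr_q$ with respect to $\pr_w$ is
\[
D(q):=\sum_{e\in E}h_{w_e}(q_e)=\sum_{x}\pr_q(x)\log\frac{\pr_q(x)}{\pr_w(x)} .
\]

\begin{lemma}\label{lem:conc}
For every $q\in[0,1]^E$, we have
$\pr_q\big(\cut{X-q}>2N^{-1/2}\big)\le e^{-N}$.
\end{lemma}

\begin{proof}
Fix $S,T\subseteq[N]$. The sum $\sum_{i\in S,j\in T}(X_{ij}-q_{ij})$ consists of
$|E|\le N^2/2$ independent centered terms, one for each pair, each ranging over
an interval of length at most $2$. By Hoeffding's inequality \cite{Hoe}, its
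absolute value exceeds $s$ with probability at most $2e^{-s^2/N^2}$. Take
$s=2N^{3/2}$ and sum over the choices of $(S,T)$. The total is at most
$2\cdot4^Ne^{-4N}\le e^{-N}$.
\end{proof}

The next lemma deals with the blocks on which $W_0$ is $0$ or $1$.

\begin{lemma}\label{lem:closed}
The set $\tW_\Omega$ is closed in $\tW$.
\end{lemma}

\begin{proof}
Let $g_m\in\W_\Omega$ and $\delta_\square(g_m,f)\to0$. Choose measure-preserving
bijections $\phi_m$ with $d_\square(g_m^{\phi_m},f)\to0$, and let $u_{a,m}$ be
the indicator of $\phi_m^{-1}(K_a)$. Along a subsequence, $u_{a,m}$ converges
weakly in $L^2[0,1]$ to some $u_a$, for each $a\in[k]$. The limits satisfy
$u_a\ge0$, $\int u_a=1/k$ and $\sum_au_a=1$. Define
\[
\psi(s)=\min\Big\{y\in[0,1]:\int_0^yu_a\ge s-\frac{a-1}k\Big\}
\qquad(s\in K_a).
\]
This quantile map sends Lebesgue measure on $K_a$ to $u_a(y)\,dy$. Hence $\psi$
is measure preserving, and $g:=f^\psi\sim f$ by (F2).

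Fix $a,b$, and put $\rho_m(x,y)=u_{a,m}(x)u_{b,m}(y)$ and
$\rho(x,y)=u_a(x)u_b(y)$. Then $\rho_m\to\rho$ weakly in $L^2([0,1]^2)$, because
the sequence is bounded and its integrals over product sets converge. Since
$\rho_m$ is itself the indicator of a product set,
\[
\int_{K_a\times K_b}g_m=\int\rho_m\,g_m^{\phi_m}=\int\rho_m f+o(1)
\longrightarrow\int\rho f=\int_{K_a\times K_b}g .
\]
If $p_{ab}\in\{0,1\}$, it follows that $g$ has mean $p_{ab}$ on $K_a\times K_b$.
As $0\le g\le1$, this forces $g=p_{ab}$ almost everywhere on that block. Thus
$g\in\W_\Omega$, and $\tilde f=\tilde g\in\tW_\Omega$.
\end{proof}

By Lemma~\ref{lem:closed}, if $\tilde f\notin\tW_\Omega$ then a small ball
$B(\tilde f,\eta)$ misses $\W_\Omega$, and $I=\infty$ on that ball. So
\emph{formula \eqref{eq:J} holds for every $\tilde f\in\tW$}. Lower
semicontinuity follows at once: if $\inf_{B(\tilde f,\eta)}I>c$, then $J>c$ at
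every point within distance $\eta/2$ of $\tilde f$.

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}, Statement (1)]
Let $A_N=\{x\in\{0,1\}^E:\tilde f^x\in\tilde U\}$. It is enough to show that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}N^{-2}\log\pr_w(A_N)\ge-I(g)
\quad\text{whenever $\tilde g\in\tilde U$ and $I(g)<\infty$.}
\end{equation}
Indeed, if $\tilde f\in\tilde U$ and $\eta$ is small, then every
$g\in B(\tilde f,\eta)$ has $\tilde g\in\tilde U$, and
$\inf_{B(\tilde f,\eta)}I\le J(\tilde f)$.

Fix such a $g$. For $i\ne j$, let $q_{ij}$ be the mean of $g$ on $C_{ij}$. Since
$W_0$ is constant on each cell, Jensen's inequality gives $D(q)\le N^2I(g)$. The
cell averages of $g$ converge to $g$ in $L^1$, and the diagonal cells have total
area $1/N$, so $d_\square(f^q,g)\le\|f^q-g\|_1\to0$. As $\tilde U$ is open,
Lemma~\ref{lem:conc} shows that $\alpha:=\pr_q(A_N)\to1$.

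Put $\beta=\pr_w(A_N)$. The log-sum inequality, applied on $A_N$ and on its
complement, gives $D(q)\ge h_\beta(\alpha)$. Since binary entropy is at most
$\log 2$,
\[
N^2I(g)\ge D(q)\ge h_\beta(\alpha)\ge\alpha\log(1/\beta)-\log2 .
\]
Dividing by $\alpha N^2$ and letting $n\to\infty$ proves \eqref{eq:lower}.
\end{proof}

\subsection{Upper bound}

We state two lemmas, deduce the upper bound from them, and then prove them.
Neither lemma uses the block structure.

\begin{lemma}\label{lem:classes}
The set $\{0,1\}^E$ can be partitioned into at most $\exp(4N^{7/4}\log N)$
classes so that $\cut{x-x'}\le4N^{-1/4}$ whenever $x$ and $x'$ lie in the same
class.
\end{lemma}

\begin{lemma}\label{lem:mean}
Let $A\subseteq\{0,1\}^E$ have $\pr_w(A)>0$, and let $q=\Ex_w[X\mid X\in A]$.
Then $\pr_w(A)\le e^{-D(q)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}, Statement (2)]
Let $A_N=\{x\in\{0,1\}^E:\tilde f^x\in\tilde F\}$, and let
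\[
L=\liminf_{n\to\infty}\big(-N^{-2}\log\pr_w(A_N)\big).
\]
We must show that $\inf_{\tilde F}J\le L$. We may assume that $L<\infty$, and
pass to a subsequence along which $\pr_w(A_N)=e^{-(L+o(1))N^2}$.

Lemma~\ref{lem:classes} splits $A_N$ into $e^{o(N^2)}$ pieces. The most likely
piece $A_N'$ still has probability $e^{-(L+o(1))N^2}$. Pick any $x_N\in A_N'$,
and let $q_N=\Ex_w[X\mid X\in A_N']$. Lemma~\ref{lem:mean} and convexity of the
norm give, respectively,
\[
D(q_N)\le(L+o(1))N^2
\qquad\text{and}\qquad
\cut{q_N-x_N}\le4N^{-1/4}.
\]
Let $g_N$ be the graphon that equals $W_0$ on the diagonal cells and $f^{q_N}$
elsewhere. The diagonal cells then contribute no entropy, even if some
$p_{aa}=1$. Therefore
\[
I(g_N)=N^{-2}D(q_N)\le L+o(1)
\qquad\text{and}\qquad
d_\square(g_N,f^{x_N})\le4N^{-1/4}+N^{-1}.
\]
By (F1), along a further subsequence $\tilde f^{x_N}$ converges to some
$\tilde f$, which lies in the closed set $\tilde F$. For each $\eta>0$ we
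eventually have $g_N\in B(\tilde f,\eta)$, so $\inf_{B(\tilde f,\eta)}I\le L$.
Since \eqref{eq:J} holds on all of $\tW$, we conclude that $J(\tilde f)\le L$.
\end{proof}

\subsubsection{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
Put $t=N^{-1/4}$. Given a graph $x$, keep each of its edges independently with
probability $t$. The resulting graph has law $\pr_{tx}$, so by
Lemma~\ref{lem:conc} we can choose a graph $y(x)$ with
\[
\cut{y(x)-tx}\le2t^2 .
\]
Place $x$ and $x'$ in the same class when $y(x)=y(x')$. In that case
$t\cut{x-x'}\le4t^2$, which is the required bound on the diameter.

Taking $S=T=[N]$ in the norm shows that $y(x)$ has at most
$\frac12(t+2t^2)N^2\le2N^{7/4}$ edges. The number of graphs with so few edges is
at most $(|E|+1)^{2N^{7/4}}\le\exp(4N^{7/4}\log N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
We may assume that every point of $A$ has positive $\pr_w$-probability. For
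$x\in A$, the value $x_e=1$ then forces $w_e,q_e>0$, and $x_e=0$ forces
$w_e,q_e<1$. So all terms are finite in
\[
\log\frac{\pr_q(x)}{\pr_w(x)}
=\sum_{e:\,x_e=1}\log\frac{q_e}{w_e}+\sum_{e:\,x_e=0}\log\frac{1-q_e}{1-w_e}.
\]
Conditionally on $X\in A$, the event $X_e=1$ has probability $q_e$. The
conditional mean of the right-hand side is therefore $D(q)$. By Jensen's
inequality,
\[
D(q)\le\log\Ex_w\Big[\frac{\pr_q(X)}{\pr_w(X)}\,\Big|\,X\in A\Big]
=\log\frac{\pr_q(A)}{\pr_w(A)}\le\log\frac1{\pr_w(A)}. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:ldp}.

\appendix
\section{Appendix: a simpler formula for the rate function}

Greb\'ik and Pikhurko \cite{GP} showed that the supremum over $\eta$ in
\eqref{eq:J} can be dropped. Their proof develops a compactness theorem for
colored graphons. The graphon constructed in Lemma~\ref{lem:closed} gives the
same conclusion.

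\begin{proposition}
For every $f\in\W$, we have $J(\tilde f)=\min\{I(g):g\sim f\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:J}, $J(\tilde f)\le I(g)$ for every $g\sim f$. So we may assume that
$J(\tilde f)<\infty$, and we need one $g\sim f$ with $I(g)\le J(\tilde f)$.
Choose $g_m\in\W_\Omega$ with $\delta_\square(g_m,f)\to0$ and
$I(g_m)\to J(\tilde f)$. Fix $a,b$, and take the subsequence and
$\phi_m,g,\rho_m,\rho$ from the proof of Lemma~\ref{lem:closed}. The subsequence
and $g$ do not depend on $a,b$. Integrating over product sets, as in that proof,
shows that $\rho_m\,g_m^{\phi_m}\to\rho f$ weakly in $L^2$.

On the triangle $\{0\le v\le r\le1\}$, define $\Phi(r,v)=r\,h_{p_{ab}}(v/r)$, with
$\Phi(0,0)=0$. This function is nonnegative, convex and lower semicontinuous,
also when $p_{ab}\in\{0,1\}$. On pairs of $L^2$ functions with values in the
triangle, the integral of $\Phi$ is thus convex and, by Fatou's lemma, lower
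semicontinuous in norm. It is therefore weakly lower semicontinuous, and
\[
\int_{K_a\times K_b}h_{p_{ab}}(g)=\int\Phi(\rho,\rho f)
\le\liminf_m\int\Phi(\rho_m,\rho_m\,g_m^{\phi_m})
=\liminf_m\int_{K_a\times K_b}h_{p_{ab}}(g_m).
\]
Summing over $a$ and $b$ gives $I(g)\le J(\tilde f)$.
\end{proof}

\end{document}
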